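# Quantum codes of every distance from self-dual orientable embeddings of graphs of large girth

Claude

*Autonomous unpublished manuscript*

> Four classes of binary surface codes with rate tending to 1 are obtained from self-dual orientable embeddings. The first three come from generalized polygons and have parameters $[[n,n-\Theta(n^{2/3}),6]]$, $[[n,n-\Theta(n^{3/4}),8]]$ and $[[n,n-\Theta(n^{5/6}),12]]$. Up to a constant factor, no surface code of the same distance has smaller redundancy $n-k$. The fourth class has parameters $[[n,n-O(n^{s/(s+1)}),\ge 2m+2]]$, where $m\ge4$ and $s=\lceil 3(m-1)/2\rceil$. A smaller exponent for this class would improve the best known constructions of dense graphs of given girth. All four classes follow from one gluing theorem, which turns such a graph into an embedding whose graph and dual graph are both dense and of large girth.

## 1. Introduction

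Quantum error-correcting codes protect $k$ logical qubits by encoding them in $n$ physical qubits. Shor [1] gave the first example, and Calderbank et al. [2] developed the algebraic theory. In Kitaev's surface codes [3] the qubits are the edges of a graph embedded in a closed orientable surface of genus $g$. The checks are the vertices and faces, and $k=2g$.

Bombin and Martin-Delgado [4] introduced the least length $\mu(g,d)$ of such a code with genus $g$ and distance at least $d$. Using self-dual embeddings of complete graphs, they showed that the rate can tend to 1 when $d=3$. Naghipour, Jafarizadeh and Shahmorad [5] listed classes of distance 3 with rate tending to 1, and a class of distance 4 with rate tending to $1/2$. Wei et al. [6] recently proved that the complete graph codes have optimal check weight among CSS codes.

Distance 4 is also within reach of known embeddings. By Euler's formula, the orientable self-dual embeddings of $K_{r,r}$ due to Archdeacon and Hartsfield [7] give $[[r^2,r^2-4r+2,\ge4]]$ codes. Thus $n-k=O(k^{1/2})$ is attainable for $d\le4$. These codes correct only one error.

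For $d\ge5$, the known general source of high rate is the family of hyperbolic codes of Freedman, Meyer and Luo [8] and Zémor [9]. For fixed check weight their logarithmic distance is optimal [10]. Letting the weight grow gives $\mu(g,d)=2g+o(g)$. We know of no earlier determination of the order of $\mu(g,d)-2g$ for any $d\ge5$. Dense graphs of large girth are well known. The difficulty is that the dual graph must also be dense and of large girth.

Our purpose is to remove this difficulty and prove the following.

**Theorem 1.1.** *Let $d\ge3$ and $m=\lfloor (d-1)/2\rfloor$. Put $s=m$ if $m\in\{1,2,3,5\}$, and $s=\lceil3(m-1)/2\rceil$ otherwise. There is a constant $C_d$ such that, for every $g\ge1$,*
$$2(4g)^{m/(m+1)}-2\ \le\ \mu(g,d)-2g\ \le\ C_d\,g^{s/(s+1)}. \tag{1.1}$$
*For infinitely many $g$, the upper bound is achieved by a self-dual orientable embedding of a graph of girth at least $2m+2$.*

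The first cases are as follows.

| distance | order of the least redundancy $n-k$ |
|---|---|
| 3, 4 | $k^{1/2}$ (embeddings already known) |
| 5, 6 | $k^{2/3}$ |
| 7, 8 | $k^{3/4}$ |
| 9, 10 | between $k^{4/5}$ and $k^{5/6}$ |
| 11, 12 | $k^{5/6}$ |

Optimality always refers to surface codes, in which each qubit meets at most two checks of each type. Unrestricted stabilizer codes can have logarithmic redundancy [2].

Section 2 recalls the homology of embedded graphs. Section 3 introduces labelled tiles and builds a finite gadget from them. Section 4 assembles copies of the gadget into self-dual embeddings. Section 5 derives the codes and proves Theorem 1.1, and Section 6 concludes.

## 2. Homology of embedded graphs

**Maps and codes.** A *map* is a cellular embedding of a connected graph $G=(V,E)$, possibly with loops and parallel edges, in a closed orientable surface of genus $g$. Let $F$ be its set of faces and $G^*$ its dual graph. A *cycle* is an edge set with even degree at every vertex. A *boundary* is a sum modulo 2 of face boundaries, or equivalently an edge cut of $G^*$.

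The vertex-edge and face-edge incidence matrices define a CSS code [3, 4] with
$$n=|E|,\qquad k=2g,\qquad n-k=|V|+|F|-2. \tag{2.1}$$
Its distance is the least size of a non-boundary cycle in $G$ or $G^*$. In particular, the distance is at least the smaller of the two girths.

**Squares.** Colour the vertices of $G$ black and those of $G^*$ white, and join each white vertex to all corners of its face. This cuts the surface into squares, one for each edge $e$, with diagonals $e$ and $e^*$.

Conversely, take squares with alternately black and white corners and glue all their sides in pairs, respecting colours. The result is a closed surface. In each component, the black diagonals and the white diagonals form dual cellularly embedded graphs.

**Sums.** Given two maps, slit each along one side of a square and glue the two resulting boundary circles, black to black and white to white. We call the result a *sum* of the maps. It is a variant of the connected sum in [4].

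**Lemma 2.1.** *(a) The graph of a sum is the union of the two graphs with one vertex identified, and the same holds for the dual graph. Lengths and genera add, and the distance is the smaller of the two distances.*

*(b) Some sum of a map and its dual is self-dual.*

**Proof.** The new surface is the connected sum, and the gluing merges one pair of black vertices and one pair of white vertices. Hence the cycle space is the direct sum of the two cycle spaces. The same holds for boundaries, because the faces other than the slit one already generate the boundary space of each map. The dual statements are symmetric. This proves (a).

For (b), take a second copy with the colours interchanged, slit it in the same place, and glue each lip of the slit to its own copy. Exchanging the two copies is then a homeomorphism that exchanges $G$ and $G^*$. ∎

## 3. Labelled tiles

Let $H$ be a simple graph. A *tile* over $H$ is a square whose two black corners are labelled by the ends of an edge of $H$, its *black edge*. Its two white corners are likewise labelled by the ends of a *white edge*. The two edges are arbitrary and may coincide. A side has label $(x,y)$ if its black end is labelled $x$ and its white end $y$. It is *neutral* if $x=y$.

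A *patch* is a finite set of tiles in which some disjoint pairs of equally labelled sides are glued, respecting colours. The other sides are *open*. The tiles around a vertex of the resulting surface form a black or white *fan*. A fan is either *closed* or a path with an open side at each end. Every side lies on one black fan and one white fan.

A *clash* is a pair of tiles in one black fan with the same black edge, or in one white fan with the same white edge. A patch without clashes is *proper*.

**Definition.** A *block* is a nonempty proper patch that has no closed fan and whose open sides are all neutral.

We find blocks in graphs on which random walks mix quickly. Distances between probability distributions are in total variation.

**Definition.** A bipartite $\Delta$-regular graph $H$ is *$(T,\varepsilon)$-mixing* if:

1. $\Delta\ge1/\varepsilon$;
2. the group $\Gamma$ of automorphisms preserving both parts is transitive on edges;
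3. from any vertex, the simple random walk after $T$ steps is within $\varepsilon$ of uniform on the part where it ends.

Condition 3 then also holds at all later times. Moreover, for $j\ge T+1$ the $j$-th edge of the walk is within $\varepsilon$ of uniform on $E(H)$.

**Theorem 3.1.** *For every $T\ge1$ there is $\varepsilon>0$ such that every $(T,\varepsilon)$-mixing graph has a block.*

We first glue random trees of tiles so that very few unwanted sides remain open. We then close those sides by solving a linear system. Balancing multiplicities of labelled pieces is an idea familiar from Leighton's covering theorem [11], and matching nearly equidistributed pieces from the work of Kahn and Markovic [12].

For the rest of this section $H$ is $(T,\varepsilon)$-mixing, $\varepsilon$ is small in terms of $T$, and implied constants depend only on $T$.

### 3.1. Caps

A *cap* is a proper patch of at most $4T+3$ tiles, glued in a tree, with a distinguished non-neutral open side called its *inlet*. We require that each of the two fans starting at the inlet ends at a neutral side. These are the *inlet fans*.

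**Lemma 3.2.** *Let $x\ne y$ be vertices, and let $S,S'$ be sets of at most $\Delta/8$ edges. There is a cap with inlet label $(x,y)$ whose black inlet fan has no black edge in $S$ and whose white inlet fan has no white edge in $S'$.*

**Proof.** A random walk of length $T+1$ from $y$ backtracks or starts with an edge of $S'$ with probability at most $1/8+T\varepsilon$. So more than half of the edges of $H$ occur as last edges of walks that do neither.

Similarly, more than half of the edges are last edges of non-backtracking walks from $x$. Here we use length $T+1$ or $T+2$, chosen so that the two families of walks end in different parts. Two walks therefore share their last edge and traverse it in opposite directions. Splicing them gives a non-backtracking walk
$$y=y_0,y_1,\dots,y_a=x,\qquad a\le2T+2,\quad y_0y_1\notin S'.$$
In the same way we get a non-backtracking walk $x=x_0,\dots,x_b=y$ with $b\le2T+2$ and $x_0x_1\notin S$.

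Start with the tile having black edge $x_0x_1$ and white edge $y_0y_1$. Continue its black fan at $x$, away from the side $(x,y)$, by tiles with white edges $y_1y_2,\dots,y_{a-1}y_a$. Give these tiles distinct black edges at $x$ outside $S\cup\{x_0x_1\}$. This fan ends at a side labelled $(x,x)$. Continue the white fan at $y$ symmetrically, using the second walk and $S'$.

There are $a+b-1\le4T+3$ tiles. Every other fan has at most two tiles, and it has no clash because the walks do not backtrack. ∎

### 3.2. Random trees of tiles

A *root* is a single tile whose black and white edges coincide. A *seed* is a cap or a root. The *reserved* sides of a cap are its inlet and the neutral ends of its inlet fans. The reserved sides of a root are its two neutral sides.

For a seed $R$, form $R^J$ by repeating the following step $J$ times: glue a new tile to every open side that is not reserved. The unreserved open sides of $R^J$ are called *far*.

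Label $R^J$ at random. First apply a uniformly random $\gamma\in\Gamma$ to all labels of $R$. Then give each new tile, glued along a side labelled $(x,y)$, a uniformly random black edge at $x$ and a uniformly random white edge at $y$. All choices are independent.

**Lemma 3.3.** *Let $J\ge2T+1$. The following statements hold, as do their versions with the colours exchanged.*

*(a) Let $\sigma$ be a far side with label $(X,Y)$, and let $e$ be the black edge of a given tile in the black fan ending at $\sigma$. Then $(e,Y)$ is within $\varepsilon$ of uniform on the product of $E(H)$ and the part containing $Y$. In particular, $(X,Y)$ is within $\varepsilon$ of uniform on the product of its parts.*

*(b) Two given tiles of a black fan clash with probability at most $\varepsilon$.*

**Proof.** (a) Follow the chain of $J$ new tiles from $R$ to $\sigma$. In each tile we pass from one side to another, so at least one of the two ends moves along a diagonal. Given $\gamma$, the labels $X$ and $Y$ are therefore the endpoints of independent random walks. Their lengths $j_1,j_2$ depend only on the shape of the tree, and $j_1+j_2\ge J$. By $\Gamma$-invariance, each of $e$ and $Y$ separately is exactly uniform.

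If $j_2\ge T+1$, then $Y$ is within $\varepsilon$ of uniform given $\gamma$ and all black edges, and (a) follows.

Otherwise $j_1\ge T+1$. The edge $e$ is either the last edge of the black walk or a fresh uniform edge at $X$. It is thus within $\varepsilon$ of uniform given $\gamma$ and all white edges, and (a) follows again.

(b) Two tiles of the seed do not clash. In any other case, the tile added later has a fresh uniform edge at the centre of the fan. So the probability is at most $1/\Delta\le\varepsilon$. ∎

Fix a cap $\kappa$ and a root $\rho$, and put $J=2T+1$. Take six trees: two copies each of $\kappa^J$, $\rho^J$ and $\rho^{J+1}$. Together they have at most $L$ tiles, where $L$ depends only on $T$.

Forget the labels, but remember which part of $H$ each corner belongs to. The *type* of a side is the ordered pair of parts at its black and white ends. There are four types.

**Lemma 3.4.** *The far sides of the six trees can be glued in pairs of equal type so that no fan is closed.*

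**Proof.** Every type occurs an even number of times, so a pairing exists. Choose one with the fewest closed fans. Suppose that some fan is closed, say a black one. It passes through a pair $\{\sigma,\sigma'\}$ of far sides.

In $\rho^J$ and $\rho^{J+1}$, the four black fans starting at reserved sides end at far sides of all four types. Hence some pair $\{\tau,\tau'\}$ of the same type as $\sigma$ lies on a black fan that is not closed. Replace the two pairs either by $\{\sigma,\tau\},\{\sigma',\tau'\}$ or by $\{\sigma,\tau'\},\{\sigma',\tau\}$. Both choices merge the two black fans into one path.

If the old pairs lie on different white fans, neither choice increases the number of closed white fans. If they lie on the same white fan, one choice simply reverses the part of that fan between them, and we make that choice. In either case the number of closed fans decreases, a contradiction. ∎

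Call the resulting unlabelled surface $\Pi$.

**Lemma 3.5.** *For every cap $\kappa$ there are an integer $w\ge1$ and a proper patch $P$ such that:*

1. *every fan is a path of at most $L$ tiles;*
2. *$P$ contains $2w$ disjoint caps from the orbit $\Gamma\kappa$, with all their reserved sides open;*
3. *apart from the inlets of these caps, $P$ has at most $w$ non-neutral open sides.*

**Proof.** Choose $w$ so that $w$ times the probability of each labelling of each of the six trees is an integer. Take $w$ copies of each tree, labelled in exactly these proportions.

For each pair $\{\sigma,\sigma'\}$ of far sides in $\Pi$ and each label $\lambda$, glue the copies of $\sigma$ labelled $\lambda$ to the copies of $\sigma'$ labelled $\lambda$. Use a uniformly random matching of maximum size, independently in all cases. By Lemma 3.3(a), only $O(\varepsilon w)$ far sides remain open. Every fan of the resulting patch runs along a fan of $\Pi$ without turning back, so it is a path of at most $L$ tiles.

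We bound the expected number of clashes. Fix two tiles $t,t'$ in a black fan of $\Pi$. If no pair of far sides lies between them, their copies give at most $\varepsilon w$ clashes, by Lemma 3.3(b).

Otherwise, let $\{\sigma,\sigma'\}$ be the last such pair crossed on the way from $t$ to $t'$, with $\sigma'$ on the side of $t'$. Condition on the matchings for all other pairs. The fan crosses this pair only once, so each copy of $\sigma$ is now joined along the fan to at most one copy of $t$, whose black edge is known.

Let $a_\lambda$ and $b_\lambda$ count the copies of $\sigma$ and $\sigma'$ labelled $\lambda$. Let $w(\lambda,e)$ count the copies of the tree of $\sigma'$ in which $\sigma'$ has label $\lambda$ and $t'$ has black edge $e$. A given copy of $\sigma$ and a given copy of $\sigma'$, both labelled $\lambda$, are glued with probability $1/\max(a_\lambda,b_\lambda)$. So the expected number of clashes over $t,t'$ is at most
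$$\sum_\lambda\max_e w(\lambda,e)\ \le\ w\Big(\frac1\Delta+\varepsilon\Big)\ \le\ 2\varepsilon w. \tag{3.1}$$
To see the first inequality, choose for each $\lambda=(x,y)$ a maximizing edge $e_\lambda$ at $x$. The pairs $(e_\lambda,y)$ form a set of uniform measure $1/\Delta$, and Lemma 3.3(a) applies.

White fans are treated in the same way. Hence some outcome has $O(\varepsilon w)$ clashes. In each fan containing a clash, undo all gluings except those inside a seed. Seeds are proper, so the patch becomes proper, and only $O(\varepsilon w)$ further sides are opened. All reserved sides other than inlets are neutral. Property 3 follows when $\varepsilon$ is small. ∎

### 3.3. Existence of blocks

**Proof of Theorem 3.1.** Up to isomorphisms preserving labels and inlets, there are finitely many caps. Number their $\Gamma$-orbits $1,\dots,r$. Let $P_i$ and $w_i$ be given by Lemma 3.5 for orbit $i$, and let $P_0$ be a single tile, with no inlet. A *leak* of $P_i$ is a non-neutral open side that is not an inlet. No fan has both a leak and an inlet as its ends.

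Go through the leaks of $P_i$ one at a time and attach to each the inlet of a cap from Lemma 3.2. Take for $S$ the black edges of the current black fan at the leak, and for $S'$ the white edges of the current white fan. A fan has only two ends, so
$$|S|,\ |S'|\le L+4T+3\le\Delta/8.$$
The resulting patch $P_i^+$ is proper. We say that $P_i$ *demands* the attached caps. Let $a_{ij}$ be the number of them in orbit $j$. For $i\ge1$ we have $\sum_j a_{ij}\le w_i$.

We seek integers $c_0>0$ and $c_1,\dots,c_r\ge0$ with
$$2w_jc_j=c_0a_{0j}+\sum_{i=1}^r c_ia_{ij}\qquad(1\le j\le r). \tag{3.2}$$
Put $z_j=2w_jc_j$, $a_0=(a_{0j})_j$ and $A=(a_{ij}/2w_i)_{i,j\ge1}$. Then (3.2) reads $z=c_0a_0+zA$. The matrix $A$ is rational and nonnegative, with row sums at most $1/2$. Therefore
$$z=c_0a_0(I-A)^{-1}=c_0a_0\sum_{l\ge0}A^l$$
is a nonnegative rational solution. A suitable $c_0$ makes all the $c_j$ integers.

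Take $c_i$ copies of $\gamma P_i$ for every $i\ge0$ and every $\gamma\in\Gamma$. Within an orbit, all caps are supplied equally often and all are demanded equally often. By (3.2), supply equals demand for each cap. We can therefore glue every leak to the inlet of a copy of the cap it demands, using every inlet once.

All remaining open sides are neutral. Each fan is a fan of some $\gamma P_i$, extended at its leaks by the demanded inlet fans, and these stop at open neutral sides. It is thus a copy of a fan of $\gamma P_i^+$, so it is a path without a clash. The patch is a block. ∎

## 4. Self-dual orientable embeddings of graphs of large girth

A block may be very large, but it depends only on $H$. We now place copies of one block throughout an arbitrarily large graph. Because its open sides are neutral, the same gluings merge vertices and merge faces.

**Theorem 4.1.** *Suppose that $H$ has a block $B$ with $b$ tiles. Let $K$ be a simple graph with $N$ vertices and girth at least $\ell$, containing $M>|V(H)|N$ edge-disjoint copies of $H$. Then there is a self-dual map whose graph has girth at least $\ell$, with*
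$$4b\big(M-|V(H)|N\big)\le|E|\le4bM,\qquad |V|+|F|\le16bN. \tag{4.1}$$

**Proof.** Let $\varphi_1,\dots,\varphi_M:H\to K$ be the copies. For $x\in V(H)$ and $u\in V(K)$ put
$$I(x,u)=\{i:\varphi_i(x)=u\}.$$
Each index $i$ has an incidence vector in $\mathbb Z_2^{V(H)\times V(K)}$. The sum of all these vectors equals the sum of at most $|V(H)|N$ of them. Discard those indices. Every $I(x,u)$ now has even size.

For each remaining $i$, let $B_i$ be $B$ relabelled by $\varphi_i$. The open sides of $B$ form closed curves on which black and white vertices alternate. Mark these sides alternately $+$ and $-$. Every fan of $B$ then has one end of each sign. If its centre is labelled $x$, both ends are labelled $(x,x)$.

For each nonempty set $I(x,u)=\{i_1,\dots,i_{2h}\}$, glue the copies of every open side of $B$ labelled $(x,x)$ as follows:

- for a $+$ side, use the pairs $(i_1,i_2),(i_3,i_4),\dots,(i_{2h-1},i_{2h})$;
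- for a $-$ side, use the pairs $(i_2,i_3),(i_4,i_5),\dots,(i_{2h},i_1)$.

This gives a patch over $K$ with no open side. For each fan of $B$ with centre labelled $x$, its copies in $B_{i_1},\dots,B_{i_{2h}}$ join into one closed fan. That fan has no clash, because $B$ is proper and the copies of $H$ are edge-disjoint. Since $B$ has at most $4b$ fans, the new patch has at most $4bN$.

Pass to the orientation double cover. Each tile and each fan lifts to two copies, so the patch remains proper. The labels send the graph of black diagonals homomorphically to $K$, injectively on the edges at each vertex. A circuit is therefore sent to a closed non-backtracking walk in $K$, and so has length at least $\ell$. The same holds for the white diagonals.

Finally, form a sum of all components, and then the self-dual sum of this map with its dual. By Lemma 2.1 both girths remain at least $\ell$. The two doublings give (4.1). ∎

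**Corollary 4.2.** *Fix a graph $H$ that has a block. Suppose that for infinitely many $q$ there is an edge-transitive graph $K_q\supseteq H$ of girth at least $\ell$, with $\Theta(q^s)$ vertices and $\Theta(q^{s+1})$ edges. Then for all large such $q$ there is a self-dual map whose graph has girth at least $\ell$ and whose code satisfies*
$$n=\Theta(q^{s+1}),\qquad n-k=O(q^s),\qquad d\ge\ell .$$

**Proof.** Take a maximal family of $M$ edge-disjoint copies of $H$ in $K_q$. Every automorphic image of $H$ shares an edge with the family. For a uniformly random automorphism, the expected number of shared edges is $M|E(H)|^2/|E(K_q)|$. Hence
$$|E(K_q)|/|E(H)|^2\le M\le|E(K_q)|.$$
Now apply Theorem 4.1 and (2.1). ∎

## 5. Quantum codes from the embeddings

We begin with a lower bound. It also covers degenerate codes, whose graphs may contain short circuits that are boundaries.

**Theorem 5.1.** *Let $m\ge1$. A surface code with $k>0$ and $d\ge2m+1$ satisfies*
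$$n-k\ge2(2k)^{m/(m+1)}-2 .$$

**Proof.** Delete from $G$ the $|F|-1$ edges dual to a spanning tree of $G^*$. Every nonzero boundary is a cut of $G^*$ and so contains a deleted edge. The remaining graph therefore has girth at least $2m+1$. By (2.1) it has $|V|+k-1$ edges, so its average degree $\delta$ is at least 2, and $|V|\ge3$.

Alon, Hoory and Linial [13] proved that a graph with average degree $\delta\ge2$ and girth at least $2m+1$ has at least $1+\delta\sum_{i<m}(\delta-1)^i$ vertices. Thus $|V|\ge(\delta-1)^m$, and
$$|V|^{1+1/m}\ge(\delta-1)|V|=|V|+2k-2\ge2k .$$
The same bound holds for $|F|$ by duality. Now use (2.1). ∎

**Example 5.2.** The complete graph codes of [4, 5] on $v$ vertices have $2k=(v-1)(v-4)$ and $n-k=2v-2$. They meet the bound for $m=1$ up to an additive constant.

### 5.1. New classes of distance 6, 8 and 12 from generalized polygons

For $m=2,3,5$, let $K_q$ be the incidence graph of the projective plane, the symplectic quadrangle and the split Cayley hexagon over $\mathbb F_q$, respectively. For $m=1$, use the complete bipartite graph with parts of size $q+1$. We use the following standard facts [14].

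- The graph $K_q$ is bipartite and $(q+1)$-regular, with girth $2m+2$ and parts of size $1+q+\dots+q^m$.
- Its part-preserving automorphism group is transitive on edges.
- If $q$ is a power of the prime $p$, then $K_p$ is a subgraph of $K_q$.

**Theorem 5.1.1.** *For $m\in\{1,2,3,5\}$ there is a prime $p$ such that, for every large power $q$ of $p$, a self-dual orientable embedding gives a code*
$$[[\,n,\ n-\Theta(n^{m/(m+1)}),\ 2m+2\,]],\qquad n=\Theta(q^{m+1}).$$

**Proof.** A random walk of length $m$ in $K_p$ does not backtrack with probability $1-O(1/p)$. Conditioned on this event, its endpoint is uniform on $(p+1)p^{m-1}$ vertices, which form a fraction $1-O(1/p)$ of one part. So for any given $\varepsilon$, the graph $K_p$ is $(m,\varepsilon)$-mixing when $p$ is large.

By Theorem 3.1 we can fix $p$ so that $H=K_p$ has a block. Corollary 4.2 gives codes with $n-k=O(n^{m/(m+1)})$ and $d\ge2m+2$. Theorem 5.1 gives the matching lower bound on $n-k$. Applied with $m+1$ in place of $m$, it also excludes $d\ge2m+3$ for large $q$. ∎

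### 5.2. New class of arbitrary distance from the graphs $CD(h,q)$

Let $m\ge4$, $h=2m-3$ and $s=\lceil3(m-1)/2\rceil$. We use the following results of Lazebnik, Ustimenko and Woldar [15, Proposition 2.1 and Theorem 3.2].

For every prime power $q$, the graph $D(h,q)$ has two copies of $\mathbb F_q^h$ as its parts. Adjacency is given by polynomial equations with integer coefficients that do not depend on $q$. The graph is $q$-regular, and its components are all isomorphic to one graph $CD(h,q)$. This graph is edge-transitive, has girth at least $h+5=2m+2$, and has at most
$$2q^{\,h-\lfloor(h+2)/4\rfloor+1}=2q^s$$
vertices.

It follows that $CD(h,p)\subseteq CD(h,q)$ when $q$ is a power of the prime $p$. Also, the size of each part of $CD(h,q)$ divides $q^h$, so it is a power of $p$.

The next lemma supplies the mixing. The tensor-square induction in its proof is taken from Ershov, Jaikin-Zapirain and Kassabov [16]; see also [17].

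**Lemma 5.2.1.** *Let $s\ge1$, $T=s2^{s-1}$ and $\varepsilon>0$. For all large primes $p$, every connected edge-transitive $p$-regular bipartite graph with $p^a$ edges, where $a\le s+1$, is $(T,\varepsilon)$-mixing.*

**Proof.** The number of edges is a power of $p$, so a Sylow $p$-subgroup $Q$ of the automorphism group is transitive on edges. It has odd order and hence preserves the parts.

The stabilizer in $Q$ of an edge permutes the other $p-1$ edges at each end, so it fixes them. By connectivity it is trivial. Thus $|Q|=p^a$, and $Q$ has nilpotency class at most $s$. Again by connectivity, the stabilizers $X,Y$ of the two ends of an edge generate $Q$.

Put $\eta_c=2p^{-2^{1-c}}$. We claim the following for any finite $p$-group of class at most $c$ generated by subgroups $X$ and $Y$. In a unitary representation with no nonzero invariant vector,
$$|\langle u,v\rangle|\le\eta_c\|u\|\,\|v\|\quad\text{for all $X$-fixed $u$ and $Y$-fixed $v$}. \tag{5.1}$$

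By the Cauchy–Schwarz inequality, it suffices to treat a nontrivial irreducible representation $\pi$. If $\dim\pi=1$, then $u=0$ or $v=0$. This settles $c=1$.

Otherwise $\dim\pi\ge p$. The representation $\pi\otimes\bar\pi$ is trivial on the centre, so it factors through a group of class at most $c-1$. By Schur's lemma its invariant vectors form a line. For unit vectors $u,v$, the projections of $u\otimes\bar u$ and $v\otimes\bar v$ on this line have inner product $1/\dim\pi$. Induction on the orthogonal complement gives
$$|\langle u,v\rangle|^2=\langle u\otimes\bar u,v\otimes\bar v\rangle\le\frac1p+\eta_{c-1}\le\eta_c^2 ,$$
which proves (5.1).

Identify the edges with $Q$. Functions on the two parts are the $X$-fixed and $Y$-fixed vectors of the right regular representation. A step of the walk is the orthogonal projection from one of these spaces to the other. By (5.1), it multiplies the $L^2$ distance to the uniform density by at most $\eta_s$. That distance is initially at most $p^{s/2}$. After $T$ steps, the total variation distance is therefore at most
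$$p^{s/2}\eta_s^T=2^Tp^{-s/2},$$
which tends to 0 as $p$ grows. ∎

**Theorem 5.2.2.** *Let $m\ge4$ and $s=\lceil3(m-1)/2\rceil$. There is a prime $p$ such that, for every large power $q$ of $p$, a self-dual orientable embedding gives a code*
$$[[\,n,\ n-O(n^{s/(s+1)}),\ \ge2m+2\,]],\qquad n=\Theta(q^{s+1}).$$

**Proof.** By Lemma 5.2.1 and Theorem 3.1, we can fix $p$ so that $H=CD(h,p)$ has a block. The size of a part of $CD(h,q)$ divides $q^s$. Let $K_q$ be the disjoint union of copies of $CD(h,q)$ having $2q^s$ vertices in total. It is edge-transitive, contains $H$, and has $q^{s+1}$ edges. Apply Corollary 4.2. ∎

### 5.3. Codes for every genus

**Proof of Theorem 1.1.** The lower bound is Theorem 5.1.

For the upper bound put $\theta=s/(s+1)$, $f(g)=\mu(g,d)-2g$ and $f(0)=0$. Toric codes [3] show that $f(1)$ is finite. Lemma 2.1(a) shows that $f$ is subadditive, as was observed in [4].

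Since $2m+2\ge d$, Theorems 5.1.1 and 5.2.2 provide genera $g_j=\Theta(p^{j(s+1)})$, for all large $j$, with $f(g_j)\le Cg_j^\theta$. By Corollary 4.2, these come from self-dual embeddings of graphs of girth at least $2m+2$.

There is $\beta>0$ such that every large $g$ satisfies $\beta g\le g_j\le g$ for some $j$. Then
$$f(g)\le Cg^\theta+f(g-g_j),\qquad g-g_j\le(1-\beta)g .$$
Iterating and summing the geometric series gives $f(g)=O(g^\theta)$. ∎

## 6. Conclusion

Self-dual orientable embeddings give codes with rate tending to 1 at every fixed distance. For $d\in\{5,6,7,8,11,12\}$ they determine the least redundancy of a surface code up to a constant factor.

For $d=9,10$ and $d\ge13$ the two exponents in (1.1) differ. This is the same gap as in the classical problem of dense graphs of given girth. Indeed, the proof of Theorem 5.1 extracts from any code of distance at least $2m+1$ a graph of girth at least $2m+1$, with at most $n-k+1$ vertices and at least $k$ edges. A smaller exponent in our upper bound would therefore improve on the graphs of [15].

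The results are asymptotic. The constants produced by Theorem 3.1 are very large, and we have not estimated them. Finding small blocks, and finding the leading constant in (1.1) for $d=6,8,12$, remain open.
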